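\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem{step}{Step}
\newtheorem{example}{Example}[section]
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\corank}{corank}

\title{Weak pancyclicity of locally connected graphs\\ of corank at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A graph is locally connected if the neighbors of each vertex induce a connected
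subgraph. Ryj\'a\v{c}ek (2003) conjectured that such a graph has cycles of all
lengths from 3 up to its circumference. This is known for claw-free graphs, for
graphs of maximum degree at most five and for triangulations of the sphere.

We prove the conjecture whenever the fundamental group of the clique complex has
no free quotient of rank two. This settles it for all triangulations of the torus,
the Klein bottle and the other closed surfaces of Euler genus at most three, and for
all triangulated manifolds with solvable fundamental group or with first Betti number
at most one. The proof attaches a determinant modulo~2 to each cycle. It also allows
us to prescribe the number of vertices that the cycle takes from a given set.
The conjecture in its full generality remains open.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms can be found in~\cite{diestel}.
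We write $N(v)$ for the set of neighbors of a vertex~$v$, and $G[X]$ for the subgraph
of~$G$ induced by a vertex set~$X$. A graph~$G$ is \emph{locally connected} if
$G[N(v)]$ is connected for every vertex~$v$. The length of a longest cycle of~$G$ is
its \emph{circumference}~$c(G)$. A graph is \emph{weakly pancyclic} if it has cycles of
all lengths between its girth and its circumference, and \emph{pancyclic} if it has
cycles of all lengths from 3 to~$|V(G)|$.

Locally connected graphs were introduced by Chartrand and Pippert~\cite{cp}.
Oberly and Sumner~\cite{os} showed that the connected claw-free ones on at least three
vertices are Hamiltonian, and their theorem was soon strengthened:

\begin{theorem}[Clark~\cite{clark}]
\label{thm:clark}
A connected, locally connected graph on at least three vertices with no induced
$K_{1,3}$ is pancyclic.
\end{theorem}

Local connectivity alone does not give a Hamilton cycle, as $K_{1,1,3}$ shows.
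It is conjectured, however, to leave no gaps in the set of cycle lengths.

\begin{conjecture}[Ryj\'a\v{c}ek~\cite{ryjacek}]
\label{conj:ryjacek}
Every locally connected graph is weakly pancyclic.
\end{conjecture}

Much of the work on this conjecture restricts the degrees or the structure of the
neighborhoods. A typical result is the following.

\begin{theorem}[van Aardt, Frick, Oellermann and de Wet~\cite{afow}]
\label{thm:afow}
Every locally connected graph of maximum degree at most~5 is weakly pancyclic.
\end{theorem}

Borchert, Nicol and Oellermann~\cite{bno1,bno2} treated two classes of graphs of
maximum degree~6. Brause, Rautenbach and Schiermeyer~\cite{brs} verified the conjecture
for graphs whose neighborhoods satisfy Ore's condition, and for several classes defined
by forbidden induced subgraphs.

A natural source of locally connected graphs with unbounded degrees and sparse
neighborhoods is given by triangulated surfaces and manifolds. Triangulations of the
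sphere are weakly pancyclic (see, for example,~\cite{lz}), because a cycle bounds a disc
and can be shrunk across it one face at a time. This argument fails already on the torus,
where it can happen that no longest cycle bounds a disc, or is even a sum of triangles
(Example~\ref{ex:torus}).

Let $X(G)$ be the complex obtained from a connected graph~$G$ by filling every triangle
with a disc. It has the same fundamental group as the clique complex of~$G$. We define
$\corank(G)$ to be the largest $r$ such that this group maps onto the free group of
rank~$r$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $G$ be a connected, locally connected graph on at least three vertices with
$\corank(G)\le1$. Then $G$ has a cycle of length~$\ell$ for every integer $\ell$ with
$3\le\ell\le c(G)$.
\end{theorem}

There is no assumption on the degrees, and the triangles may span a subspace of
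arbitrarily large codimension in the cycle space. One consequence is:

\begin{theorem}
\label{thm:surfaces}
Every triangulation of the projective plane, the torus, the Klein bottle or the
nonorientable surface of genus three is weakly pancyclic.
\end{theorem}

We do not prove Conjecture~\ref{conj:ryjacek} for graphs of larger corank.
Theorem~\ref{thm:main} is, however, deduced from a statement about all locally connected
graphs, Theorem~\ref{thm:general}. It says that a missing length~$\ell$ forces a connected
set of fewer than $\ell$ vertices whose boundary certifies that the corank is at least two.

Section~\ref{sec:prelim} describes these boundaries, and Section~\ref{sec:method}
introduces the determinants on which the proof rests. The general theorem is proved in
Section~\ref{sec:proof} and applied to triangulations in Section~\ref{sec:applications}.

\section{Definitions and preliminary results}
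\label{sec:prelim}

Let $G$ be a connected graph. A nonempty set $K\subseteq V(G)$ is \emph{connected} if
$G[K]$ is connected. A \emph{boundary edge} of~$K$ is an edge with exactly one end in~$K$.
Every triangle contains either no boundary edge or exactly two.

\begin{definition}
Consider the smallest equivalence relation on the boundary edges of a connected set~$K$
in which any two boundary edges of a common triangle are equivalent. Its classes are the
\emph{boundary classes} of~$K$. We put
\[
r(K)=(\text{number of boundary classes of }K)-(\text{number of components of }G-K).
\]
\end{definition}

If two boundary edges lie in a triangle, then their ends outside~$K$ are equal or adjacent.
Hence all edges of a boundary class lead to the same component of $G-K$. Every component
receives at least one class, so $r(K)\ge0$.

The number $r(K)$ is a discrete version of Eilenberg's degree of
multicoherence~\cite{eilenberg}. The next proposition is the combinatorial form of the
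known bound on the cycle rank of a Reeb graph; see~\cite{gelbukh,michalak}. A related
connection between cutsets and triangles was found by Duchet, Las Vergnas and
Meyniel~\cite{dlm}.

\begin{proposition}
\label{prop:corank}
If $K$ is a connected set in a connected graph~$G$, then $r(K)\le\corank(G)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the multigraph whose vertices are $K$ and the components of $G-K$, with
one edge for each boundary class, joining $K$ to the component that the class leads to.
Then $\Gamma$ is connected and its fundamental group is free of rank~$r(K)$.

Fix a base vertex in~$K$. A closed walk in~$G$ gives a closed walk in~$\Gamma$ if we
record the class and the direction of each boundary edge that it traverses. A walk around
a triangle records either nothing, or one edge of~$\Gamma$ traversed in both directions.
We therefore obtain a homomorphism $\pi_1(X(G))\to\pi_1(\Gamma)$. It is onto, because
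$G[K]$ and the components of $G-K$ are connected, so every closed walk of~$\Gamma$
based at~$K$ is recorded by a closed walk of~$G$.
\end{proof}

Two standard observations give upper bounds for the corank.

\begin{proposition}
\label{prop:bounds}
A connected graph~$G$ satisfies $\corank(G)\le1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim H_1(X(G);\F)\le1$ for some field~$\F$;
\item[(ii)] $\pi_1(X(G))$ has no free subgroup of rank two.
\end{enumerate}
\end{proposition}

\begin{proof}
An epimorphism onto the free group of rank two induces a linear map from $H_1(X(G);\F)$
onto~$\F^2$. Moreover, preimages of the two free generators generate a free subgroup of
rank two.
\end{proof}

Condition (i) says that, over some field, the cycle space is spanned by the triangles
together with one further cycle. The following example shows that a bound on the corank
does not by itself imply weak pancyclicity.

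\begin{example}
Take a cycle of length $m\ge5$, and for each of its edges add a new vertex adjacent to
both ends. Every edge of the resulting graph lies in a triangle and the corank is~1,
but there is no cycle of length~4. Thus local connectivity cannot be replaced in
Theorem~\ref{thm:main} by the condition that every edge lies in a triangle.
\end{example}

\section{A determinant method}
\label{sec:method}

Counting modulo~2 is a classical way of producing one cycle from another. We mention
Toida's theorem on Eulerian graphs~\cite{toida}, Thomason's lollipop
argument~\cite{thomason}, and the theorem of Cameron and Thomassen on cycles through all
vertices of odd degree~\cite{ct}. Our method belongs to this tradition and uses the
incidence determinants of the matrix-tree theorem.

Let $G$ be a connected graph on $n\ge3$ vertices, and let $\E=\F_2^{E(G)}$ be its edge
space. We identify edges, edge sets and cycles with their characteristic vectors.
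For an edge~$e$, let $e^*$ be the corresponding coordinate functional on~$\E$.
For a subgraph~$H$ and a vertex $v\in V(H)$, put
\[
\delta^H_v=\sum_{e\in E(H),\ v\in e}e^*,
\qquad\text{and write }\delta_v=\delta^G_v .
\]
A vector is \emph{even} if all the functionals $\delta_v$ vanish on it.
In particular, every cycle is even.

For linear functionals $f_1,\dots,f_m$ on~$\E$, the product $f_1\wedge\dots\wedge f_m$
is the alternating multilinear form
\[
(x_1,\dots,x_m)\longmapsto\det\bigl(f_i(x_j)\bigr)_{i,j=1}^m .
\]
We call the $f_i$ its \emph{rows}. This identifies the alternating forms on~$\E$ with the
exterior algebra of the dual space. Over~$\F_2$ the order of the rows and of the arguments
is irrelevant, so an alternating form in $m$ variables can be evaluated on a set of
$m$ edges. It is determined by these values.

Let $H$ be a connected subgraph of~$G$, and let $P$ be a path or a cycle in~$H$. Define
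\[
\omega^H_P=\bigwedge_{e\in E(P)}e^*\ \wedge\bigwedge_{v\in V(H)\setminus V(P)}\delta^H_v ,
\qquad\text{and write }\omega_P=\omega^G_P .
\]
This form has $|V(H)|-1$ variables if $P$ is a path, and $|V(H)|$ variables if $P$ is
a cycle.

\begin{lemma}
\label{lem:values}
Let $F$ be an edge set whose size is the number of variables of~$\omega^H_P$. Then
$\omega^H_P(F)=1$ if and only if $F$ is the edge set of a connected spanning subgraph
of~$H$ that contains~$P$.
\end{lemma}

\begin{proof}
Unless $E(P)\subseteq F\subseteq E(H)$, the determinant has a zero row or a zero column.
Suppose that these inclusions hold, and expand along the rows~$e^*$. Identify the
vertices of~$P$ to a single vertex. What remains is the determinant of the incidence
matrix of $F\setminus E(P)$ in the resulting multigraph, with the row of the new vertex
deleted. It is nonzero exactly when these edges form a spanning tree of the multigraph.
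\end{proof}

If $P$ is a single vertex~$a$, we obtain the form
\[
\tau_H=\bigwedge_{v\in V(H)\setminus\{a\}}\delta^H_v ,
\]
which is 1 on the spanning trees of~$H$ and 0 on all other edge sets. It does not depend
on~$a$. We write $\tau=\tau_G$. Note that $\tau$ vanishes whenever one of its arguments
is even.

\begin{lemma}
\label{lem:paths}
For any two vertices $a,b$ of a connected subgraph~$H$,
\[
\sum_P\omega^H_P=\tau_H ,
\]
where the sum is over all $(a,b)$-paths $P$ in~$H$.
\end{lemma}

\begin{proof}
Evaluate both sides on a set of $|V(H)|-1$ edges. The identity follows from
Lemma~\ref{lem:values}, since a spanning tree contains exactly one $(a,b)$-path.
\end{proof}

Now let
\[
\Omega=\sum_C\omega_C ,
\]
where the sum is over all cycles of~$G$. A connected graph with $n$ vertices and $n$ edges
has exactly one cycle. By Lemma~\ref{lem:values}, the value of~$\Omega$ on a set of
$n$ edges is therefore 1 if and only if these edges form a connected spanning subgraph.

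\begin{lemma}
\label{lem:omega}
If $z$ and $z'$ are even, then for all $x_3,\dots,x_n\in\E$,
\begin{equation}
\label{eq:omega}
\Omega(z,z',x_3,\dots,x_n)=\tau(z\cap z',x_3,\dots,x_n).
\end{equation}
In particular, $\Omega$ vanishes if three of its arguments are even, and also if two of
its arguments are even and edge-disjoint.
\end{lemma}

\begin{proof}
Let $T$ be a set of $n-1$ edges. Then $\Omega(z,T)$ counts, modulo~2, the edges
$f\in z\setminus T$ for which $T\cup\{f\}$ is connected and spanning. If $T$ is a spanning
tree, every such $f$ is counted. If the graph $(V(G),T)$ has two components, we count the
edges of~$z$ between them, and their number is even. If it has more components, we count
nothing. Thus
\[
\Omega(z,T)=|z\setminus T|\,\tau(T).
\]
Now let $R$ be a set of $n-2$ edges. Since $\tau(f,R)=0$ for $f\in R$, we get
\begin{align*}
\Omega(z,z',R)
&=\sum_{f\in z'\setminus R}\bigl(|z\setminus R|+f^*(z)\bigr)\,\tau(f,R)\\
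&=|z\setminus R|\,\tau(z',R)+\tau(z\cap z',R).
\end{align*}
The first term is zero because $z'$ is even. Both sides of~\eqref{eq:omega} are
alternating forms in $x_3,\dots,x_n$, so \eqref{eq:omega} follows. Its right-hand side
vanishes if some $x_i$ is even or if $z\cap z'=\emptyset$.
\end{proof}

Suppose that some length $\ell<c(G)$ is missing from~$G$. We shall split $\Omega$
at~$\ell$ and study the part~$\Lambda$ that comes from the longer cycles, in three steps.

\begin{step}
Use local connectivity to find a nonzero value of~$\Lambda$ in which one argument is
a triangle.
\end{step}

\begin{step}
Take a nonzero value with as many triangles among the arguments as possible.
By Lemma~\ref{lem:omega}, these triangles cover fewer than $\ell$ vertices.
\end{step}

\begin{step}
Consider a component~$K$ of the graph induced by the covered vertices. By maximality,
each boundary class of~$K$ can be replaced by a single edge. If $r(K)\le1$, the
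contributions of the long cycles then cancel by Lemma~\ref{lem:paths}.
\end{step}

\section{Gaps in the set of cycle lengths}
\label{sec:proof}

The argument applies equally well if we count only the vertices in a prescribed set,
and we give it in this form.

\begin{theorem}
\label{thm:general}
Let $G$ be a connected, locally connected graph, let $S\subseteq V(G)$, and let
$\ell\ge3$ be an integer. Suppose that some cycle contains more than $\ell$ vertices
of~$S$, but no cycle contains exactly $\ell$ of them. Then $G$ has a connected set~$K$
with $|K\cap S|<\ell$ and $r(K)\ge2$.
\end{theorem}

Until the end of its proof, $G$, $S$ and $\ell$ are as in this theorem, and $n=|V(G)|$.
A vertex set~$X$ is \emph{light} if $|X\cap S|<\ell$ and \emph{heavy} if $|X\cap S|>\ell$.
A path or a cycle is light or heavy according to its vertex set. Every cycle is either
light or heavy. Put
\[
\Lambda=\sum_{C\text{ a heavy cycle}}\omega_C .
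\]
Three lemmas are needed. The first one explains why triangles are useful as arguments.

\begin{lemma}
\label{lem:growth}
Let $\Delta_1,\dots,\Delta_t$ be triangles, and let $Y$ be the union of their vertex sets.
Suppose that $C$ is a cycle with
\[
\omega_C(\Delta_1,\dots,\Delta_t,x_{t+1},\dots,x_n)\ne0
\]
for some $x_{t+1},\dots,x_n\in\E$. Then $C$ contains an edge of each~$\Delta_i$, and the
sets $V(C)$ and $V(C)\cup Y$ are either both light or both heavy.
\end{lemma}

\begin{proof}
The column of~$\Delta_i$ is zero in every row~$\delta_v$. A nonzero term in the expansion
of the determinant therefore gives distinct edges $e_1,\dots,e_t$ of~$C$ with
$e_i\in E(\Delta_i)$.

Suppose that a vertex~$v$ of some $\Delta_i$ is not on~$C$. Then $e_i=ab$ is the edge
of~$\Delta_i$ opposite to~$v$. Replace $ab$ by the path $avb$, and take $av$ as the
new~$e_i$. The new cycle has one more vertex, and it again contains distinct edges
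$e_1,\dots,e_t$ with $e_i\in E(\Delta_i)$. Repeating this, we reach a cycle with vertex
set $V(C)\cup Y$. At each step the number of vertices from~$S$ grows by at most one, and
it never equals~$\ell$. Hence it stays on the same side of~$\ell$.
\end{proof}

\begin{definition}
A path $v_1v_2\cdots v_j$ with $j\ge2$ is \emph{supported} if, for each $i=3,\dots,j$,
the vertices $v_{i-1}$ and $v_i$ have a common neighbor in $\{v_1,\dots,v_{i-2}\}$.
\end{definition}

\begin{lemma}
\label{lem:supported}
Every supported path is light.
\end{lemma}

\begin{proof}
Let $v_1\cdots v_j$ be supported, and put $V_i=\{v_1,\dots,v_i\}$. We show by induction
on $i\ge2$ that for every $h<i$ there is a $(v_i,v_h)$-path with vertex set~$V_i$.
This is clear for $i=2$, so let $i\ge3$. If $h<i-1$, follow the edge $v_iv_{i-1}$ by a
$(v_{i-1},v_h)$-path with vertex set~$V_{i-1}$. If $h=i-1$, choose a neighbor
$v_g\in V_{i-2}$ of~$v_i$, and follow the edge $v_iv_g$ by a $(v_g,v_{i-1})$-path with
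vertex set~$V_{i-1}$.

The case $h=i-1$ shows that $V_i$ is the vertex set of a cycle for every $i\ge3$, so
$|V_i\cap S|\ne\ell$. Since $V_2$ is light and the sets grow by one vertex at a time,
all of them are light.
\end{proof}

The next lemma is the only place where local connectivity is used.

\begin{lemma}
\label{lem:start}
There are a triangle~$\Delta$ and a spanning tree~$T$ of~$G$ such that
$\Lambda(\Delta,T)=1$.
\end{lemma}

\begin{proof}
Choose a heavy cycle $C=v_1v_2\cdots v_kv_1$ and an index $j\ge2$ such that
$v_1\cdots v_j$ is supported and, over all such choices, $k-j$ is as small as possible.
A choice exists because every edge is a supported path. By Lemma~\ref{lem:supported},
$j<k$. Put
\[
A=\{v_1,\dots,v_{j-1}\},\qquad B=\{v_{j+1},\dots,v_k\}.
\]
Follow a path from $v_{j-1}$ to $v_{j+1}$ in $G[N(v_j)]$ until it first meets~$B$.
This gives a path $u_0u_1\cdots u_m$ with $u_0=v_{j-1}$ and $u_m=v_h\in B$. Each of its
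inner vertices lies in~$A$ or outside~$C$.

For $1\le i\le m$, let $p(i)$ be the largest index less than~$i$ with $u_{p(i)}\in A$.
If $u_i\notin A$, then the path
\[
P_i=v_1\cdots v_j\,u_{p(i)+1}\cdots u_i
\]
is supported. Indeed, $u_{p(i)}$ is a common neighbor of $v_j$ and $u_{p(i)+1}$, and
$v_j$ is adjacent to both ends of each later edge. The cycle $C^*$ obtained by continuing
$P_m$ along $v_h\cdots v_kv_1$ has only $k-h<k-j$ vertices outside the supported
path~$P_m$. By the choice of~$C$, the cycle $C^*$ is light.

Start with the path $C-v_{j-1}v_j$, and add the edge $u_{i-1}u_i$ for every $i$ with
$u_i\notin V(C)$. The result is a tree; extend it to a spanning tree~$T$ of~$G$.
Let $z$ be the cycle $v_ju_0u_1\cdots u_mv_j$. By Lemma~\ref{lem:values}, $\Lambda(z,T)$
is the number, modulo~2, of edges of~$z$ outside~$T$ whose fundamental cycle is heavy.
Each edge of~$z$ outside~$T$ is of one of the following kinds.
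\begin{itemize}
\item The edge $v_ju_0$. Its fundamental cycle is~$C$, which is heavy.
\item An edge $u_{i-1}u_i$ with $u_i\in A$. Its fundamental cycle has all its vertices in
$A\cup\{u_{p(i)+1},\dots,u_{i-1}\}$. This set lies on $v_1\cdots v_j$ if $u_{i-1}\in A$,
and on $P_{i-1}$ otherwise. So the cycle is light by Lemma~\ref{lem:supported}.
\item The edge $u_{m-1}u_m$. Its fundamental cycle has all its vertices on~$C^*$, so it
is light.
\item The edge $u_mv_j$, if $h\ge j+2$. Its fundamental cycle $v_jv_{j+1}\cdots v_hv_j$
has $h-j-1<k-j$ vertices outside the supported path $v_jv_{j+1}$. It is light by the
choice of~$C$.
\end{itemize}
Hence $\Lambda(z,T)=1$. Since $z$ is the sum of the triangles $v_ju_{i-1}u_i$ for
$i=1,\dots,m$, one of these triangles has the required property.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:general}}]
Choose triangles $\Delta_1,\dots,\Delta_t$, with $t$ as large as possible, such that
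the form
\[
\lambda(x_{t+1},\dots,x_n)=\Lambda(\Delta_1,\dots,\Delta_t,x_{t+1},\dots,x_n)
\]
is not identically zero. (If $t=n$, this form is a constant.) By Lemma~\ref{lem:start},
$t\ge1$. The triangles are distinct, because $\Lambda$ is alternating. Let $Y$ be the
union of their vertex sets.

\begin{claim}
\label{claim:light}
The set $Y$ is light.
\end{claim}

If $t=1$, or if $t=2$ and the two triangles share an edge, then $Y$ is the vertex set of
a supported path, and Lemma~\ref{lem:supported} applies. In all other cases
Lemma~\ref{lem:omega} shows that $\Omega$ vanishes whenever $\Delta_1,\dots,\Delta_t$ are
among its arguments. For some such list of arguments $\Lambda$ is nonzero, and then so
is $\omega_C$ for some light cycle~$C$. By Lemma~\ref{lem:growth}, the set $V(C)\cup Y$
is light. This proves the claim.

\medskip
Let $K$ be the vertex set of a component of~$G[Y]$. Then $K$ is connected and light.
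Each $\Delta_i$ is either contained in~$K$ or disjoint from it, and we may assume that
$\Delta_1$ is contained in~$K$. It remains to show that $r(K)\ge2$. Suppose instead that
$r(K)\le1$.

Choose one edge from each boundary class of~$K$, and call the chosen edges
\emph{representatives}. Let $H$ be the spanning subgraph of~$G$ obtained by deleting all
other boundary edges of~$K$, and let $\E(H)$ be the subspace of~$\E$ spanned by~$E(H)$.
All the triangles $\Delta_i$ belong to~$\E(H)$.

\begin{claim}
\label{claim:representatives}
There are $x_{t+1},\dots,x_n\in\E(H)$ with $\lambda(x_{t+1},\dots,x_n)=1$.
\end{claim}

If two boundary edges $e,e'$ lie in a triangle~$\Delta$, then its third edge~$f$ is not a
boundary edge, and $e'=e+f+\Delta$. It follows that every edge of~$G$, and hence every
vector of~$\E$, is the sum of a vector of~$\E(H)$ and some triangles. By the maximality
of~$t$, the form~$\lambda$ vanishes whenever one of its arguments is a triangle. The claim
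now follows by multilinearity.

\medskip
Fix such vectors, and put $\mathbf{x}=(\Delta_1,\dots,\Delta_t,x_{t+1},\dots,x_n)$.
Call a cycle~$C$ \emph{active} if $\omega_C(\mathbf{x})=1$. Since $\Lambda(\mathbf{x})=1$,
\begin{equation}
\label{eq:odd}
\text{the number of heavy active cycles is odd.}
\end{equation}
Every active cycle lies in~$H$, as an edge outside~$H$ would give a zero row.
By Lemma~\ref{lem:growth}, it contains an edge of~$\Delta_1$. A heavy active cycle also
has a vertex outside~$K$, because $K$ is light. There are two cases.

\begin{case}
$r(K)=0$.
\end{case}
\noindent
Each component of $G-K$ receives exactly one representative, so all representatives are
bridges of~$H$. No cycle of~$H$ has vertices both in~$K$ and outside~$K$. This
contradicts~\eqref{eq:odd}.

\begin{case}
$r(K)=1$.
\end{case}
\noindent
One component $D_0$ of $G-K$ receives exactly two representatives, and every other
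component receives exactly one, which is a bridge of~$H$. Let $a$ and $b$ be the ends
in~$K$ of the two representatives leading to~$D_0$. A heavy active cycle uses both of these
edges and also an edge inside~$K$. Therefore $a\ne b$, and every heavy active cycle has
the form $R\cup P$, where $P$ is an $(a,b)$-path in~$G[K]$ and $R$ is an $(a,b)$-path
in~$H$ with nonempty interior contained in~$D_0$.

\begin{claim}
\label{claim:even}
For each such path~$R$, the number of $(a,b)$-paths $P$ in~$G[K]$ for which the cycle
$R\cup P$ is active is even.
\end{claim}

All arguments in~$\mathbf{x}$ belong to~$\E(H)$, so we may restrict all functionals to
this subspace. Consider a row $\delta_v$ of $\omega_{R\cup P}$ with $v\in K\setminus V(P)$.
It is the sum of $\delta^{G[K]}_v$ and the functionals~$e^*$ of the representatives~$e$
incident with~$v$. Since $v\notin\{a,b\}$, each such~$e$ is the only edge of~$H$ leaving
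some component $D\ne D_0$ of $G-K$. Hence
\[
e^*=\sum_{u\in V(D)}\delta_u\qquad\text{on }\E(H).
\]
The component $D$ is disjoint from $R\cup P$, so all these $\delta_u$ are rows
of~$\omega_{R\cup P}$. We can therefore replace $\delta_v$ by $\delta^{G[K]}_v$ without
changing the determinant. Doing this for every $v\in K\setminus V(P)$, we obtain
\[
\omega_{R\cup P}=\theta\wedge\omega^{G[K]}_P\quad\text{on }\E(H),
\qquad\text{where}\quad
\theta=\bigwedge_{e\in E(R)}e^*\ \wedge\bigwedge_{u\notin K\cup V(R)}\delta_u .
\]
The form $\theta$ does not depend on~$P$. By Lemma~\ref{lem:paths},
\[
\sum_P\omega_{R\cup P}(\mathbf{x})=\bigl(\theta\wedge\tau_{G[K]}\bigr)(\mathbf{x}).
\]
The right-hand side is a single determinant. All its rows vanish on~$\Delta_1$, since
$\Delta_1$ is a cycle of~$G[K]$ and $R$ has no edge inside~$K$. Thus the determinant has a
zero column, and the claim follows.

\medskip
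For a fixed~$R$, the set $V(R\cup P)\cup Y=V(R)\cup Y$ does not depend on~$P$.
By Lemma~\ref{lem:growth}, the active cycles $R\cup P$ are then either all heavy or all
light. Claim~\ref{claim:even} now shows that the number of heavy active cycles is even,
contrary to~\eqref{eq:odd}. Hence $r(K)\ge2$.
\end{proof}

Together with Proposition~\ref{prop:corank}, this gives the following result.
Theorem~\ref{thm:main} is its case $S=V(G)$.

\begin{theorem}
\label{thm:subset}
Let $G$ be a connected, locally connected graph with $\corank(G)\le1$, and let
$S\subseteq V(G)$. If some cycle contains $s$ vertices of~$S$, then for every integer
$\ell$ with $3\le\ell\le s$ some cycle contains exactly $\ell$ vertices of~$S$.
\end{theorem}

\begin{remark}
For a given length, only small sets have to be examined. By Theorem~\ref{thm:general},
a connected, locally connected graph~$G$ of any corank has a cycle of length~$\ell$,
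where $3\le\ell\le c(G)$, provided that $r(K)\le1$ for all connected sets~$K$ with fewer
than $\ell$ vertices.
\end{remark}

\section{Applications to triangulated surfaces and manifolds}
\label{sec:applications}

A \emph{triangulation} is a finite simplicial complex, and its cycles are the cycles of
its graph of vertices and edges.

\begin{theorem}
\label{thm:manifolds}
Let $M$ be a compact connected manifold of dimension at least two, with or without
boundary, such that $\pi_1(M)$ has no free quotient of rank two. Then every triangulation
of~$M$ is weakly pancyclic. In particular, this holds if the first Betti number of~$M$ is
at most one, and also if $\pi_1(M)$ is solvable.
\end{theorem}

\begin{proof}
Let $G$ be the graph of a triangulation of~$M$. The link of a vertex~$v$ is connected,
and its graph is a spanning subgraph of $G[N(v)]$. So $G$ is locally connected. The complex
$X(G)$ is obtained from the 2-skeleton of the triangulation by filling further triangles.
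Hence $\pi_1(X(G))$ is a quotient of~$\pi_1(M)$, and $\corank(G)\le1$. Now apply
Theorem~\ref{thm:main}. The two particular cases follow as in the proof of
Proposition~\ref{prop:bounds}.
\end{proof}

For example, Theorem~\ref{thm:manifolds} applies to the $d$-dimensional torus for every
$d\ge2$. If all triangles of the graph are faces, as in a barycentric subdivision, then
they span a subspace of codimension~$d$ in the cycle space.

For surfaces we use the following known values.

\begin{theorem}[see~\cite{gelbukh,mm}]
\label{thm:surfacecorank}
The largest rank of a free quotient of the fundamental group is $g$ for the closed
orientable surface of genus~$g$, and $\lfloor h/2\rfloor$ for the closed nonorientable
surface of genus~$h$.
\end{theorem}

These numbers are at most one when $g\le1$ and $h\le3$. Thus Theorem~\ref{thm:surfaces}
follows from Theorems~\ref{thm:manifolds} and~\ref{thm:surfacecorank}.

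Every 4-connected projective-planar graph is Hamiltonian~\cite{ty}, and so is every
5-connected triangulation of the torus~\cite{br} or of the Klein bottle~\cite{bnn}.
Combining these results with Theorem~\ref{thm:surfaces}, we obtain:

\begin{corollary}
Every 4-connected triangulation of the projective plane, and every 5-connected
triangulation of the torus or the Klein bottle, is pancyclic.
\end{corollary}

The next example shows that the longest cycles in Theorem~\ref{thm:surfaces} need not
be sums of triangles.

\begin{example}
\label{ex:torus}
Let $n\ge28$ be divisible by~4. On the vertex set~$\mathbb{Z}_n$, join $i$ to $i+1$ for
all~$i$, and to $i+7$ for all even~$i$. This Hamiltonian bipartite graph~$H$ tiles the
torus with the hexagons $(i,\,i+1,\,i+2,\,i+9,\,i+8,\,i+7)$, where $i$ is even. Joining
the three even vertices in each hexagon gives a triangulation~$G$ in which every triangle
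bounds a disc.

The odd vertices form an independent set of size~$n/2$, so every Hamilton cycle of~$G$
lies in~$H$. If such a cycle were a sum of triangles, it would separate the torus and hence
bound a disc. This disc would consist of some number $f$ of hexagons and have no interior
vertex, so its boundary would have length $4f+2$. As $4$ divides~$n$, this is impossible.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} does not cover all locally connected graphs. If $H$ is a connected
triangle-free graph, then the strong product of $H$ and~$K_2$ is locally connected and has
corank $|E(H)|-|V(H)|+1$. The proof stops at Claim~\ref{claim:even}. When $r(K)\ge2$,
an active cycle may pass through~$K$ twice, or it may miss a representative that is not a
bridge, and then Lemma~\ref{lem:paths} no longer gives the cancellation. For closed
surfaces, the first cases left open are orientable genus two and nonorientable genus four.
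\end{remark}

We know of no example showing that the corank assumption is needed in
Theorem~\ref{thm:subset}. We therefore close with the following strengthening of
Conjecture~\ref{conj:ryjacek}.

\begin{conjecture}
Let $G$ be a locally connected graph and let $S\subseteq V(G)$. If some cycle contains
$s$ vertices of~$S$, then for every integer $\ell$ with $3\le\ell\le s$ some cycle contains
exactly $\ell$ vertices of~$S$.
\end{conjecture}

\end{document}
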